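# The optimal vanishing condition for the extension of twisted pluricanonical forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much a twisted pluricanonical form on the central fiber of a projective family has to vanish in order to extend with an Ohsawa–Takegoshi estimate. Our condition is weaker than that of Berndtsson and Păun, it allows any number of twisting bundles, and none of the numerical cases it excludes can be allowed. We also characterize the integrable forms and closed positive currents which extend.

## §0 Introduction

This article finds the sharp hypothesis in the extension theorem of Berndtsson and Păun [1, Theorem 0.1].

Let $\mathcal X\subset\mathbb P^M\times\mathbb D$ be a closed connected submanifold of dimension $n+1\ge2$, and let $t$ be its projection to the unit disk. We assume that the central fiber $S=t^{-1}(0)$ is connected and that $dt\ne0$ along $S$. We use $dt$ to identify $K_{\mathcal X|S}$ with $K_S$, and we integrate with the Lebesgue measure of local coordinates. The weight $\varphi$ of a singular metric $e^{-\varphi}$ is called *admissible* if:

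- it is plurisubharmonic (psh);
- it is not identically $-\infty$ on $S$.

Let $L_1,\dots,L_q$ be line bundles on $\mathcal X$ with admissible weights $\varphi_1,\dots,\varphi_q$. Put $L=\sum L_j$ and $\varphi=\sum\varphi_j$. We consider nonzero sections $u$ of $pK_S+L$ such that
$$\int_S|u|^{2/p}e^{-\varphi/p}<\infty.\tag1$$
For $p=1$ they all extend, by the Ohsawa–Takegoshi theorem [17]. For $p\ge2$ they need not.

Building on Siu's work [21], [22], Berndtsson and Păun proved that $u$ extends with a universal $L^{2/p}$ estimate when the $(L_j,\varphi_j)$ are all equal, $q\le p$, and
$$u\ \text{ lies in the integral closure of }\ \mathcal I(\varphi_{1|S})\cdots\mathcal I(\varphi_{q|S}).\tag2$$
They remarked that the optimal condition was unclear.

The theorems of Păun [18], Claudon [6] and Chi–Wang–Wang [5] also involve products of at most $p$ multiplier ideals. Recently Li–Păun–Wang–Zhou [15] proved the untwisted theorem for Kähler families. Qing–Zhou–Zhu [20] then treated Kähler families under (2), with $q=p$ and all but one of the ideals trivial.

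To state our results, let $E$ be a *divisor over $S$*, that is, a prime divisor on a smooth birational model $g:\widetilde S\to S$. Two such divisors are identified if they define the same valuation. Let $k_E$ be the order of the Jacobian of $g$ along $E$. Let $\operatorname{ord}_E\varphi_j$ be the generic Lelong number of $\varphi_j\circ g$ along $E$, normalized by $\operatorname{ord}_E\log|f|^2=\operatorname{ord}_Ef$. We set
$$\kappa_E:=\sum_{j=1}^q\lfloor\operatorname{ord}_E\varphi_j\rfloor-p\,k_E.\tag3$$

**0.1 Theorem.** *Let $p,q\ge1$ be arbitrary, and let $u$ satisfy (1). Assume that no divisor $E$ over $S$ satisfies*
$$0<\operatorname{ord}_Eu<\kappa_E.\tag4$$
*Then $u$ has an extension $U\in H^0(\mathcal X,pK_{\mathcal X}+L)$ with*
$$\int_{\mathcal X}|U|^{2/p}e^{-\varphi/p}\le\pi\int_S|u|^{2/p}e^{-\varphi/p}.\tag5$$

The constant $\pi$ comes from the sharp $L^2$ theorem [4], [10], and product families show that it is optimal. What is new is the hypothesis.

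Theorem 0.1 contains [1, Theorem 0.1]. Indeed, a germ $f\in\mathcal I(\varphi_{j|S})$ satisfies $\operatorname{ord}_Ef+k_E+1>\operatorname{ord}_E\varphi_j$. So (2) gives
$$\operatorname{ord}_Eu\ge\kappa_E+(p-q)k_E.$$
For $q\le p$ this excludes (4), and (2) also implies (1) by Hölder's inequality.

To see the gain, let $q=1$ and $\varphi_{|S}=a\log\operatorname{dist}(\cdot,C)^2+O(1)$, where $C$ is a submanifold of codimension $k+1$. Condition (2) requires vanishing to order $\lfloor a\rfloor-k$ along $C$. By Theorem 0.1 and the computation in §B, order $\lfloor a\rfloor-pk$ is enough.

Condition (1) forces $\operatorname{ord}_Eu+p(k_E+1)>\operatorname{ord}_E\varphi$ for every $E$. The next result shows that each numerical instance of (4) compatible with this inequality can, by itself, prevent the extension.

**0.2 Theorem.** *Let $p,q\ge1$, $k\ge0$ and $\ell$ be integers, and let $a_1,\dots,a_q\ge0$ be real numbers, such that*
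$$0<\ell<\sum\lfloor a_j\rfloor-pk,\qquad \ell+p(k+1)>\sum a_j.$$
*There exist a smooth projective family, admissible $(L_j,\varphi_j)$ and a section $u$ satisfying (1) such that:*

*(i) exactly one divisor $E$ over $S$ satisfies (4), and it has $k_E=k$, $\operatorname{ord}_E\varphi_j=a_j$ and $\operatorname{ord}_Eu=\ell$;*

*(ii) $u$ does not extend to any neighborhood of $S$.*

*If the $a_j$ are equal and $\ell=\kappa_E-1$, the $(L_j,\varphi_j)$ can be taken equal.*

We obtain Theorem 0.1 from a necessary and sufficient criterion. A *test* is a pair $(Y,E)$ where:

- $Y$ is a normal variety, projective over a smaller disk and bimeromorphic to $\mathcal X$ over that disk, in which the strict transform $T$ of $S$ is a normal hypersurface;
- $E\subset T$ is a prime divisor which lies in no divisor contracted by $Y\dashrightarrow\mathcal X$.

We will see that $Y$ is then smooth at the general point of $E$. Given a line bundle $F$ on $\mathcal X$, represent it near $S$ by a divisor $G$ whose support does not contain $S$, and let $G_Y$ be the strict transform. The integer
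$$d_{Y,E}(F):=\operatorname{ord}_E(G_{|S})-\operatorname{ord}_E(G_{Y|T})$$
does not depend on $G$.

**0.3 Theorem.** *For a section $u$ satisfying (1), the following are equivalent:*

*(i) $u$ extends to a neighborhood of $S$;*

*(ii) $\operatorname{ord}_Eu\ge d_{Y,E}(pK_{\mathcal X}+L)$ for every test with $\operatorname{ord}_Eu>0$;*

*(iii) $u$ has an extension to $\mathcal X$ satisfying (5).*

The implication (i)$\Rightarrow$(ii) is Hartogs' principle on $Y$. The theorem thus says that this principle is the only obstruction. There is a counterpart for currents, in the spirit of [1, Theorem 0.2] but with no normal crossing assumption.

**0.4 Theorem.** *Let $\psi$ be a psh weight on $K_S+\frac1pL_{|S}$ with $\int_Se^{\psi-\varphi/p}<\infty$. There is a psh weight $\Psi$ on $K_{\mathcal X}+\frac1pL$ with $\Psi_{|S}\ge\psi$ if and only if*
$$p\operatorname{ord}_E\psi\ge d_{Y,E}(pK_{\mathcal X}+L)\quad\text{for every test.}$$
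*This holds in particular if $p\operatorname{ord}_E\psi\ge\kappa_E$ for all $E$. When $\Psi$ exists, it can be chosen so that $\int_{\mathcal X}e^{\Psi-\varphi/p}\le\pi\int_Se^{\psi-\varphi/p}$.*

Our proof replaces Siu's induction by a relative minimal model program. Following the central fiber through such a program is an idea of Nakayama [16], used also in [7] and [12]. The relevance of discrepancies was seen by Hacon and McKernan [11], for log terminal divisorial boundaries with an ample part. The additional points here are the integrality of $d_{Y,E}$, which produces the integer parts in (3) for every $q$, and a boundary which handles arbitrary psh weights under (1) alone. Projectivity is used throughout, and we do not prove the Kähler analogues.

Section A proves Theorems 0.1 and 0.3. Section B, which is independent of it, proves Theorem 0.2. Section C contains Theorem 0.4 and two corollaries.

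## §A. Proof of theorems 0.1 and 0.3

We use the following two $L^2$ statements.

**A.0 Theorem.** *(a) ([17], [22]; for the constant, [4], [10].) Let $\varphi_F$ be an admissible weight on a line bundle $F\to\mathcal X$. Every section $v$ of $K_S+F$ with $\int_S|v|^2e^{-\varphi_F}<\infty$ has an extension $V$ with*
$$\int_{\mathcal X}|V|^2e^{-\varphi_F}\le\pi\int_S|v|^2e^{-\varphi_F}.$$

*(b) (Extension from a point; see [8], [21].) Let $H$ be a large multiple of $\mathcal O(1)$, with Fubini–Study weight $\varphi_H$. There is a smooth volume form $dV>0$ on $S$ with the following property. If $F\to S$ is any line bundle with a psh weight $\varphi_F$, and $(s_i)$ is an orthonormal basis of the sections of $K_S+F+H$ which are $L^2$ for $\varphi_F+\varphi_H$, then*
$$\sum|s_i|^2\ge e^{\varphi_F+\varphi_H}\,dV.$$

We fix $H$ so large that (b) holds and $H-K_{\mathcal X}$ has a smooth psh weight near $S$. After rescaling, (a) also applies over smaller disks.

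### §A.1 From qualitative to quantitative extension

The two lemmas below are versions of arguments in [1], [2] and [19].

**A.1.1 Lemma.** *Let $\varphi_F$ be an admissible weight on $F\to\mathcal X$, and let $v\ne0$ be a section of $NK_S+F$ with $I:=\int_S|v|^{2/N}e^{-\varphi_F/N}<\infty$. If $v$ extends near $S$, then it has an extension $V$ to $\mathcal X$ with $\int_{\mathcal X}|V|^{2/N}e^{-\varphi_F/N}\le\pi I$.*

*Proof.* We may assume $N\ge2$. By Grauert's coherence theorem and Cartan's theorem B, $v$ has an extension $V_0$ to $\mathcal X$. Put $\theta=1-1/N$. Given an extension $V_i$, apply A.0(a) to the weight $\theta\log|V_i|^2+\varphi_F/N$ on $(N-1)K_{\mathcal X}+F$. We get an extension $V_{i+1}$ with
$$\int_{\mathcal X}|V_{i+1}|^2|V_i|^{-2\theta}e^{-\varphi_F/N}\le\pi I.$$

Choose a smooth weight $\chi_0$ on $F$ and a radius $r<1$, and set
$$\chi_i=\theta^i\chi_0+(1-\theta^i)\varphi_F,\qquad J_i=\int_{|t|<r}|V_i|^{2/N}e^{-\chi_i/N}.$$
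Since $\chi_{i+1}=\theta\chi_i+\varphi_F/N$, Hölder's inequality gives $J_{i+1}\le(\pi I)^{1/N}J_i^{\theta}$. As $J_0<\infty$, we obtain $\limsup J_i\le\pi I$ for every $r$.

The $\chi_i$ are locally uniformly bounded above, so the $V_i$ form a normal family. By Fatou's lemma, any limit $V$ has the required property. ∎

**A.1.2 Lemma.** *Let $A$ be a fixed positive multiple of $H$, with the induced weight $\varphi_A$. For infinitely many $m$, let $v_m\neq0$ be a section of $m(pK_S+L)+A$ which extends near $S$. Suppose that the weights*
$$\psi_m=\tfrac1{mp}\big(\log|v_m|^2-\varphi_A\big)$$
*converge almost everywhere to a psh weight $\psi$, and that $\limsup\int_Se^{\psi_m-\varphi/p}\le I<\infty$. Then $K_{\mathcal X}+\frac1pL$ has a psh weight $\Psi$ with $\Psi_{|S}\ge\psi$ and $\int_{\mathcal X}e^{\Psi-\varphi/p}\le\pi I$.*

*Proof.* Lemma A.1.1 gives extensions $V_m$ such that $\Psi_m=\frac1{mp}(\log|V_m|^2-\varphi_A)$ satisfies
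$$\int_{\mathcal X}e^{\Psi_m-\varphi/p}\le\pi\int_Se^{\psi_m-\varphi/p}.$$
By the mean value inequality, the psh functions $\Psi_m+\varphi_A/mp$ are locally uniformly bounded above. No subsequence tends to $-\infty$ everywhere, since $\Psi_{m|S}=\psi_m$.

Hence a subsequence converges, in $L^1_{\rm loc}$ and almost everywhere, to a psh weight $\Psi$. Along this subsequence, $\Psi\ge\limsup\Psi_m$ at every point. So $\Psi\ge\psi$ almost everywhere on $S$, and therefore everywhere on $S$. Fatou's lemma gives the estimate. ∎

### §A.2 The integers attached to a test

**A.2.1 Lemma.** *Let $(Y,E)$ be a test. Then $Y$ and $T$ are smooth at the general point of $E$, and $d=d_{Y,E}$ is well defined and additive. Moreover:*

*(a) $d(K_{\mathcal X})=-k_E$;*

*(b) $d(F)\le\lfloor\operatorname{ord}_E\varphi_F\rfloor$ for every admissible weight $\varphi_F$ on $F$ defined near $S$. In particular, $d(H)\le0$.*

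*Proof.* Let $W\subset Y$ be a small neighborhood of a general point of $E$. The components of the central fiber other than $T$ are contracted by $Y\dashrightarrow\mathcal X$, so $\operatorname{div}(t)=T$ on $W$. Since $T$ is normal, $T\cap W$ is smooth and maps holomorphically to $S$. Being a smooth Cartier divisor, it forces $W$ to be smooth. Choose coordinates $(t,z_1,\dots,z_n)$ with $E=\{t=z_1=0\}$.

The set where $Y\dashrightarrow\mathcal X$ is not a local isomorphism is analytic, and none of its divisorial components contains $E$. Its intersection with $W$ is therefore contained in $E$. We obtain an open embedding $\iota:W\setminus E\to\mathcal X$ over the disk.

Let $s$ be a meromorphic section of $F$ with divisor $G$, and let $f$ be an equation of $G_Y$ on $W$. Then $e=\iota^*s/f$ is a frame of $\iota^*F$. On $(T\cap W)\setminus E$ we have
$$e=z_1^{\,d(F)}e_0,\tag6$$
where $e_0$ is a frame of the pull-back of $F_{|S}$ to $T\cap W$.

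Since $E$ has codimension two in $W$, any two frames of $\iota^*F$ differ by a unit of $W$. Thus $d(F)$ can be computed from (6) with any frame. In particular, it is well defined and additive. The frame $dz_1\wedge\dots\wedge dz_n\wedge dt$ gives (a).

The weight $\varphi_F$, written in the frame $e$, is psh on $W\setminus E$. It extends as a psh function across $E$, so it is locally bounded above. By (6), the weight in the frame $e_0$ is at most $d(F)\log|z_1|^2+O(1)$. Hence $d(F)\le\operatorname{ord}_E\varphi_F$, and (b) follows because $d(F)$ is an integer. ∎

Applying (b) to $\log|U|^2$, where $U$ extends $u$, proves (i)$\Rightarrow$(ii) in Theorem 0.3. Applying (a) and (b) to $K_{\mathcal X}$ and to each $L_j$ gives
$$d_{Y,E}(pK_{\mathcal X}+L)\le\kappa_E.\tag7$$
So Theorem 0.1 follows from Theorem 0.3. As (iii)$\Rightarrow$(i) is obvious, it remains to prove (ii)$\Rightarrow$(iii). From now on $u$ satisfies (1) and (ii).

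**A.2.2 Proposition.** *Let $m\ge2$, $N=mp$ and $A=3H$. Near $S$, the $\mathbb Q$-bundle $K_{\mathcal X}+\frac1pL+\frac1NA$ has a psh weight $\Phi$ such that*
$$\Phi_{|S}\ge\tfrac1p\log|u|^2+\tfrac1N\varphi_A.$$

Let us first deduce (iii). Choose a section $\sigma\ne0$ of $A_{|S}$ with $|\sigma|^2\le e^{\varphi_A}$, and put $v_m=u^m\sigma$. Endow $(N-1)K_{\mathcal X}+mL+A$ with the weight
$$(N-1)\Phi+\varphi/p+\varphi_A/N.$$
The squared $L^2$ norm of $v_m$ is at most the integral (1), so $v_m$ extends near $S$.

Lemma A.1.2 now gives a psh weight $\Psi$ on $K_{\mathcal X}+\frac1pL$ with $\Psi_{|S}\ge\frac1p\log|u|^2$. By (1), $u$ is $L^2$ for the weight $(p-1)\Psi+\varphi/p$, so it extends. Lemma A.1.1 then gives (5).

The next two subsections prove the proposition.

### §A.3 Choice of the boundary and of the first model

We fix $m$ and shrink the disk whenever necessary. We use the terminology of [14], and the following standard facts in their analytic form:

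- the negativity lemma [14, 3.39];
- inversion of adjunction, and normality of the reduced boundary of a plt pair [14, 5.50–5.51];
- the formula for the different [13, Chapter 16].

The main input is Fujino's analytic version of [3].

**A.3.1 Theorem** ([9, Theorem 1.7], with the cone and base point free theorems of [9]). *Let $Y$ be a normal variety, projective over a disk and $\mathbb Q$-factorial over $0$. Let $\Gamma$ be a relatively big $\mathbb Q$-divisor such that $(Y,\Gamma)$ is klt.*

*(a) Every $(K_Y+\Gamma)$-negative extremal ray over $0$ is spanned by a rational curve $C$ with $-(K_Y+\Gamma)\cdot C\le2\dim Y$.*

*(b) Over a smaller disk there is a finite sequence of flips and divisorial contractions for $K_Y+\Gamma$, preserving the hypotheses, after which either the adjoint divisor is semiample or there is a negative extremal contraction of fiber type.*

Apply A.0(b) to $F=mL+H-K_{\mathcal X}$, with the weight $m\varphi$ plus a smooth psh weight. Extend the resulting basis by A.0(a). This gives sections $s_i$ of $mL+2H$ near $S$ with $\sum|s_i|^2\ge c\,e^{m\varphi+2\varphi_H}$ on $S$, for some $c>0$.

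Let $G_1$ be the divisor of a general linear combination of the $s_i$, and let $G_2\in|H|$ be general. Put
$$\Delta=\tfrac1N(G_1+G_2),\qquad\text{so that}\quad N\Delta\sim mL+A.$$
For a divisor $E$ over $S$, let
$$a(E)=k_E+1-\operatorname{ord}_E(\Delta_{|S})+\tfrac1p\operatorname{ord}_Eu$$
be its log discrepancy for $(S,\Delta_{|S}-\frac1p\operatorname{div}u)$. We claim that
$$a(E)\ge1/N\quad\text{for all }E.\tag8$$

By (1), the function $|u|^{2/p}(\sum|s_i|^2)^{-1/N}$ is locally integrable on $S$. Pass to a log resolution of $\operatorname{div}u$ and of the ideal $(s_{i|S})$. Integrability gives $a(E)>0$ for the exceptional divisors, the fixed components and the components of $\operatorname{div}u$. By Bertini's theorem, the moving parts of $G_{1|S}$ and $G_{2|S}$ are smooth and have normal crossings with these divisors and with each other. Their coefficient is $1/N<1$. So all the $a(E)$ are positive. They lie in $\frac1N\mathbb Z$, which proves (8).

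Set $\delta=1/(2N)$. Let $\mu:\mathcal X'\to\mathcal X$ be a projective log resolution of $(\mathcal X,S+\Delta)$, and denote strict transforms by primes. Writing $\Delta=\sum b_i\Delta_i$, define
$$B=\sum\min(b_i,1-\delta)\,\Delta_i'+(1-\delta)\operatorname{Exc}(\mu).$$
The pair $(\mathcal X',S'+B)$ is plt. For a small rational $\varepsilon>0$, the divisor
$$\Gamma=S'+B-\varepsilon\operatorname{div}(t)\ \sim_{\mathbb Q}\ S'+B$$
is effective and klt. It is relatively big, since its support contains $\mu^{-1}(G_2)$.

By a *model* we mean a variety $Y$ reached from $\mathcal X'$ by flips and divisorial contractions for $K_{\mathcal X'}+\Gamma$ which do not contract $S'$. Let $T$ and $B_Y$ be the images of $S'$ and $B$. The pair $(Y,T+B_Y)$ is plt, so $T$ is normal. Every divisor contracted by $Y\dashrightarrow\mathcal X$ has coefficient $1-\delta$ in $B_Y$. We write
$$(K_Y+T+B_Y)_{|T}=K_T+B_T,$$
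where $B_T$ is the different, and we denote by $a_Y(E)$ the log discrepancies of $(T,B_T)$.

Put $S^\circ=S\setminus\{u=0\}$. The property to be carried through the program is the following.

$(\mathcal P)$ *The map $\mathcal X\dashrightarrow Y$ is an open embedding near $S^\circ$, and it identifies $\Delta$ with $B_Y$ there.*

**A.3.2 Lemma.** *There is a model $Y_0$ satisfying $(\mathcal P)$ such that $\mu_0:Y_0\to\mathcal X$ is a morphism and $K_{Y_0}+T+B_{Y_0}$ is $\mu_0$-nef.*

*Proof.* Choose $\Theta\sim_{\mathbb Q}(2n+3)\mu^*H$ effective, with $(\mathcal X',\Gamma+\Theta)$ klt, and run the program of A.3.1 for this pair.

Suppose that the current variety still maps to $\mathcal X$. Then $\Theta$ is nef, so the ray to be contracted is $(K+\Gamma)$-negative. By A.3.1(a), it is spanned by a curve $C$ with $(K+\Gamma)\cdot C\ge-(2n+2)$. Since $(K+\Gamma+\Theta)\cdot C<0$, we get $H\cdot C=0$. So the step takes place over $\mathcal X$. It is therefore bimeromorphic, it is a step for $K+\Gamma$, and it does not contract $S'$.

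The program thus ends with a model $\mu_0:Y_0\to\mathcal X$ on which $K+\Gamma+\Theta$ is semiample. In particular, $K_{Y_0}+T+B_{Y_0}$ is $\mu_0$-nef.

By (8), the pair $(S,\Delta_{|S})$ is klt on $S^\circ$. By inversion of adjunction, there is a neighborhood $\Omega$ of $S^\circ$ over which every divisor other than $S$ has positive log discrepancy for $(\mathcal X,S+\Delta)$. These log discrepancies lie in $\frac1N\mathbb Z$, so they exceed $\delta$. Hence, over $\Omega$, the divisor
$$K_{Y_0}+T+B_{Y_0}-\mu_0^*(K_{\mathcal X}+S+\Delta)$$
is effective, and its support is the union of the $\mu_0$-exceptional divisors. It is $\mu_0$-nef, so it vanishes by the negativity lemma.

Thus $\mu_0$ has no exceptional divisor over $\Omega$. Since $\mathcal X$ is smooth, $\mu_0$ is an isomorphism over $\Omega$, and $(\mathcal P)$ follows. ∎

### §A.4 Inductive procedure

Let $Y$ be a model satisfying $(\mathcal P)$. Choose a smooth projective resolution $\widetilde S$ of the graph of $S\dashrightarrow T$ which is an isomorphism over $S^\circ$. Let $g:\widetilde S\to S$ and $h:\widetilde S\to T$ be the projections, and put
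$$D=\sum_{E\subset\widetilde S}\big(a(E)-a_Y(E)\big)E.$$
Since $K_S+\Delta_{|S}-\frac1p\operatorname{div}u\sim_{\mathbb Q}\frac1NA$, the definition of log discrepancies gives
$$h^*(K_T+B_T)\sim_{\mathbb Q}D+\tfrac1Ng^*A.\tag9$$

**A.4.1 Lemma.** *The divisor $D$ is effective and disjoint from $S^\circ$. Consequently, $(K_Y+T+B_Y)\cdot C\ge0$ for every irreducible compact curve $C\subset Y$ which meets $S^\circ$.*

*Proof.* By $(\mathcal P)$, we have $a(E)=a_Y(E)$ whenever $E$ meets $S^\circ$, that is, whenever $\operatorname{ord}_Eu=0$. So $D$ is disjoint from $S^\circ$.

By (9), $-D$ is $h$-nef. By the negativity lemma, it suffices to prove $a(E)\ge a_Y(E)$ for the prime divisors $E$ of $T$ with $\operatorname{ord}_Eu>0$. There are two cases.

$\bullet$ Suppose that $E$ lies in a component of $B_Y=\sum\beta_iB_i$ with coefficient $1-\delta$. The coefficient of $E$ in the different is
$$1-\frac1r+\frac1r\sum n_i\beta_i,$$
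where $r\ge1$ and $n_i\ge0$ are integers, and $n_i\ge1$ if $E\subset B_i$. Hence $a_Y(E)\le\delta$, and $\delta<a(E)$ by (8).

$\bullet$ Suppose that $E$ lies in no such component. Then $(Y,E)$ is a test. Near the general point of $E$, both $Y$ and $T$ are smooth and $B_Y$ is the strict transform $\Delta_Y$. So $a_Y(E)=1-\operatorname{ord}_E(\Delta_{Y|T})$. By the definition of $d=d_{Y,E}$,
$$\operatorname{ord}_E(\Delta_{|S})-\operatorname{ord}_E(\Delta_{Y|T})=\tfrac1p\,d(L)+\tfrac1N\,d(A).$$
Using $d(K_{\mathcal X})=-k_E$, we find
$$a(E)-a_Y(E)=\tfrac1p\big(\operatorname{ord}_Eu-d(pK_{\mathcal X}+L)\big)-\tfrac1N\,d(A).$$
This is nonnegative, by hypothesis (ii) and because $d(A)\le0$.

Thus $D\ge0$. An irreducible compact curve which meets $S^\circ$ lies in the central fiber, and hence in $T$. Its strict transform in $\widetilde S$ is not contained in the support of $D$, so the last assertion follows from (9). ∎

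*Proof of Proposition A.2.2.* Run the program of A.3.1 for $K+\Gamma$, starting from $Y_0$. Suppose that we have reached a model $Y$ satisfying $(\mathcal P)$, and let $Y\to V$ be the next extremal contraction.

By Lemma A.4.1, no contracted curve meets $S^\circ$. The fibers are connected and projective, so every point of $S^\circ$ is a whole fiber. Hence $Y\to V$ is an isomorphism near $S^\circ$. It is therefore not of fiber type, it does not contract $T$, and the next variety is again a model satisfying $(\mathcal P)$.

We end with a model $Y$ satisfying $(\mathcal P)$ on which $K_Y+T+B_Y$ is semiample. For $r$ sufficiently divisible, choose finitely many sections $\tau_i$ of $r(K_Y+T+B_Y)$ without common zeros, and view them as meromorphic $r$-canonical forms.

The steps of the program preserve the sections of the adjoint divisor, and $\mu_*B\le\Delta$. So the $\tau_i$ are also holomorphic sections of $r(K_{\mathcal X}+S+\Delta)$. Trivializing $\mathcal O(S)$ by $t$, we obtain a psh weight
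$$\Phi=\tfrac1r\log\sum|\tau_i|^2\quad\text{on}\quad K_{\mathcal X}+\tfrac1pL+\tfrac1NA.$$

The residues of the $\tau_i$ generate $r\,h^*(K_T+B_T)$. Viewed as sections of $r\,g^*(K_S+\Delta_{|S})$, they therefore generate the ideal of the divisor
$$r\sum_E\Big(a_Y(E)-a(E)+\tfrac1p\operatorname{ord}_Eu\Big)E=r\Big(\tfrac1p\,g^*\operatorname{div}u-D\Big).$$
Since $D\ge0$, the weight $\Phi$ satisfies the required inequality after adding a constant. ∎

This completes the proof of Theorems 0.1 and 0.3.

## §B. Optimality: proof of theorem 0.2

For $k=0$, the family below is the classical degeneration of $\mathbb P^1\times\mathbb P^1$ to the Hirzebruch surface $\mathbb F_2$, a well-known source of non-extendable sections (see [7]).

**The family.** Let $P$ be the quotient of $(\mathbb C^2\setminus0)\times(\mathbb C^{k+3}\setminus0)$, with coordinates $(x_0,x_1;\,y_0,\dots,y_{k+1},s)$, by the action
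$$(\alpha,\beta)\cdot(x;y,s)=(\alpha x;\ \alpha^{-1}\beta y,\ \beta s)$$
of $(\mathbb C^*)^2$. It is a $\mathbb P^{k+2}$-bundle over $\mathbb P^1$. The coordinates $x_i$, $y_i$ and $s$ are sections of line bundles $\xi$, $\eta-\xi$ and $\eta$ respectively, and $K_P=k\xi-(k+3)\eta$. Set
$$\mathcal X=\{x_0y_0+x_1y_1=ts\}\subset P\times\mathbb D.$$
This is a $\mathbb P^{k+1}$-bundle over $\mathbb P^1\times\mathbb D$, and $K_{\mathcal X}=k\xi-(k+2)\eta$.

The curve $C=\{y=0\}\simeq\mathbb P^1$ lies in $S$, with $\xi\cdot C=1$ and $\eta\cdot C=0$. Near $C$ the projection $\mathcal X\to P$ is an open embedding. So the conormal bundle of $C$ in $\mathcal X$ is $\mathcal O(1)^{\oplus(k+2)}$.

On $S$ there is a further holomorphic section,
$$w=y_0/x_1=-y_1/x_0\in H^0(S,\eta-2\xi).$$
The curve $C$ has codimension $k+1$ in $S$, and $w,y_2,\dots,y_{k+1}$ are transversal coordinates. Let $E$ be the exceptional divisor of the blow-up $\widehat S\to S$ of $C$, with $E=C$ if $k=0$. Then $k_E=k$.

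**The bundles and the section.** By hypothesis, we can choose integers $0\le d_j\le\lfloor a_j\rfloor$ with $\sum d_j=\ell+1+pk$. For a large integer $b$, set $L_j=b\eta-d_j\xi$ and
$$\varphi_j=a_j\log|y|^2+(a_j-d_j)\log|x|^2+(b-a_j)\log\big(|s|^2+|x|^2|y|^2\big).$$
These weights are admissible. Only the first term is singular, and $\operatorname{ord}_E\varphi_j=a_j$. If $\ell=\kappa_E-1$, then $d_j=\lfloor a_j\rfloor$, which gives the last sentence of the theorem.

We have $pK_{\mathcal X}+L=c\eta-(\ell+1)\xi$, where $c=qb-p(k+2)\ge\ell$. Since $\ell\ge1$,
$$u=w^\ell\,x_0^{\ell-1}\,s^{c-\ell}$$
is a holomorphic section of this bundle on $S$, with $\operatorname{ord}_Eu=\ell$.

Put $a=\sum a_j$. Near $C$, the integrand in (1) is $O(|y|^{2(\ell-a)/p})$. It is integrable because $a-\ell<p(k+1)$.

**Proof of (i).** The divisor $E$ satisfies (4). Let $E'\ne E$ be another divisor over $S$, and let $\nu$ be the order of the ideal of $C$ along $E'$. If $\nu=0$, then $\kappa_{E'}\le0$.

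If $\nu\ge1$, the center of $E'$ on $\widehat S$ is a proper subvariety of $E$. At its general point, choose two local coordinates $z_1,z_2$ vanishing on it, with $E=\{z_1=0\}$. The divisor $\{z_1z_2=0\}$ is log canonical, so the discrepancy of $E'$ over $\widehat S$ is at least $\operatorname{ord}_{E'}(z_1z_2)-1\ge\nu$. Hence $k_{E'}\ge(k+1)\nu$, and
$$\operatorname{ord}_{E'}u+pk_{E'}\ \ge\ \nu\big(\ell+p(k+1)\big)\ >\ \nu a\ =\ \sum\operatorname{ord}_{E'}\varphi_j.$$
So $E'$ does not satisfy (4).

**Proof of (ii).** Let $U$ be a section of $pK_{\mathcal X}+L$ near $C$, vanishing to order exactly $i$ along $C$. Its leading term is a nonzero section of
$$\mathcal O(-\ell-1)\otimes\operatorname{Sym}^i\big(\mathcal O(1)^{\oplus(k+2)}\big)$$
on $\mathbb P^1$, so $i\ge\ell+1$. Since $u$ vanishes only to order $\ell$ along $C$, we have $U_{|S}\ne u$. ∎

## §C. Further applications

*Proof of Theorem 0.4.* The condition is necessary by Lemma A.2.1(b), applied to $p\Psi$. The assertion involving $\kappa_E$ follows from (7).

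Assume now that the condition holds. As in [1, §B], we approximate $\psi$ by sections. Put $N=mp$ and
$$\chi_m=(N-1)\psi+\varphi/p+\varphi_H.$$
Let $\mathcal H_m$ be the Hilbert space of sections $v$ of $NK_S+mL+H$ with $\int_S|v|^2e^{-\chi_m}<\infty$. For a unit vector $v$, Hölder's inequality gives
$$\int_S|v|^{2/N}e^{-\varphi/p-\varphi_H/N}\le\Big(\int_Se^{\psi-\varphi/p}\Big)^{1-1/N}.\tag{10}$$

For a test $(Y,E)$, the $L^2$ condition, the hypothesis and Lemma A.2.1 give
$$\operatorname{ord}_Ev+k_E+1>\operatorname{ord}_E\chi_m\ge d_{Y,E}\big((N-1)K_{\mathcal X}+mL\big).$$
The outer terms are integers, and $d_{Y,E}(H)\le0$. Therefore
$$\operatorname{ord}_Ev\ge d_{Y,E}(NK_{\mathcal X}+mL+H).$$
By Theorem 0.3, applied with $N$ and $mL+H$ in place of $p$ and $L$, the section $v$ extends.

It remains to choose $v$. With $dV$ as in A.0(b), set
$$f_v=\tfrac1N\log\big(|v|^2e^{-\chi_m}/dV\big).$$
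The mean of $\log|z_1|^2$ over the unit sphere of $\mathbb C^e$ is at least $-1-\log e$, where we take $e=\dim\mathcal H_m=O(m^n)$. Averaging over the unit sphere of $\mathcal H_m$ and using A.0(b), we find a unit vector $v_m$ with
$$\int_Sf_{v_m}\,dV\ge-O\Big(\frac{\log m}{m}\Big).$$
On the other hand,
$$\int_S\max(f_{v_m},0)\,dV\le\frac1N\int_Se^{Nf_{v_m}}\,dV=\frac1N.$$
So $f_{v_m}\to0$ in $L^1$. Along a subsequence, $\frac1N(\log|v_m|^2-\varphi_H)\to\psi$ almost everywhere. We conclude by (10) and Lemma A.1.2. ∎

The proof in §A also shows that the obstruction to extension comes from rational curves.

**C.1 Corollary.** *If $u$ satisfies (1) and its zero set contains no rational curve, then $u$ has an extension satisfying (5).*

*Proof.* The construction of $Y_0$ in Lemma A.3.2 uses only (1). Since $Y_0\to\mathcal X$ is a morphism, local frames pull back, so (6) gives $d_{Y_0,E}=0$ for every test on $Y_0$. Thus Lemma A.4.1 holds for $Y_0$ without hypothesis (ii).

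Suppose that $K_{Y_0}+T+B_{Y_0}$ has a negative extremal ray. By A.3.1(a), it is spanned by a rational curve in the central fiber. This curve is not contracted by $\mu_0$, by Lemma A.3.2, and it does not meet $S^\circ$, by Lemma A.4.1. Its image is then a rational curve in $\{u=0\}$, which is excluded.

So the program stops at $Y_0$, and the rest of the proof in §A applies unchanged. ∎

**C.2 Corollary.** *Suppose that $e^{-\varphi/p}$ is locally integrable on $S$ and that $\kappa_E\le1$ for every divisor $E$ over $S$. Then every section of $pK_S+L$ extends, and $h^0(\mathcal X_t,pK_{\mathcal X_t}+L)$ is constant for small $t$.*

*Proof.* Condition (1) is automatic and (4) is impossible, so Theorem 0.1 applies to every nonzero section. The extensions of a basis remain linearly independent on nearby fibers, and upper semicontinuity gives the opposite inequality. ∎
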